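# Planar Critical Scaling at the Depinning Transition of Flux Lines in Dilute Point Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the zero-temperature depinning of non-interacting flux lines in three dimensions from attractive point defects of small reduced density $n$. We prove that, with probability tending to one, an initially straight line stays between two scalar strings moving in a plane, whose pinning strengths differ only by a positive power of $n$. This holds up to lengths and times that exceed the pinning scales by a power of $1/n$. It establishes the planar approximation of Ertaş and Kardar in the dilute limit. Within this window the flux line inherits the critical power laws of the planar string, with a threshold proportional to $n^{1/2}$. The reduction fails for statics: stable pinned configurations survive up to the much larger force $n^{1/3+o(1)}$, so pinned and sliding states coexist.

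## I. Introduction

A magnetic flux line in a disordered type-II superconductor begins to move once the Lorentz force exceeds a threshold. Since the work of Fisher [1], such depinning has been treated as a dynamic critical phenomenon. The theory is best developed for interfaces, which have a single displacement component and obey Middleton's no-passing rule [2]. A flux line in three dimensions has two displacement components and obeys no such rule. It is therefore not evident that it shares the critical exponents of an interface, or even that its threshold is unique.

Ertaş and Kardar proposed that the transverse component can be ignored, so that the motion along the drive is that of a string in a plane [3]. This *planar approximation* rests on a heuristic argument, since the transverse path itself depends on the disorder. Chaturvedi *et al.* simulated flux lines among Poisson-distributed pins and reported $\beta=0.33\pm0.03$, $\nu=0.74\pm0.13$ and $\zeta=0.65\pm0.24$ for non-interacting vortices [4]. These differ from the planar values of Ferrero *et al.* [5]. The later simulations of Elías *et al.* agree with the planar values [6]. Koshelev and Kolton, building on Ovchinnikov and Ivlev [7], estimated and observed a threshold close to $n^{1/2}$ for dilute pins, with small transverse displacements [8]. The rigorous treatments known to us concern curves of codimension one and use the comparison principle [9,10].

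In this work we derive the planar reduction from the three-dimensional equation of motion, with explicit error bounds, in the limit of dilute pins. This identifies the critical behavior of non-interacting vortices in that limit without fitting exponents. We also determine the force at which the last pinned state disappears, and find that it is parametrically larger than the force needed for sliding.

## II. Model description

We take the single-line Hamiltonian of Ref. [4], with continuous $z$, periodic length $L$, and wells of finite range. Let $\tilde\epsilon_1$ be the line tension, $\eta$ the viscous drag, $b$ the range of a pin, $f_p$ its maximal force, and $n_p$ the pin density. We measure $\mathbf r=(x,y)$ in units of $b$, $z$ in units of $\tilde\epsilon_1b/f_p$, and time in units of $\eta\tilde\epsilon_1b^2/f_p^2$. At zero temperature,

$$
\partial_t\mathbf r=\partial_z^2\mathbf r+F\mathbf e_x-\sum_\alpha\nabla U\big(\mathbf r(z_\alpha,t)-\mathbf r_\alpha\big)\,\delta(z-z_\alpha),\qquad \mathbf r(z,0)=0. \tag{1}
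$$

The pins $(z_\alpha,\mathbf r_\alpha)=(z_\alpha,X_\alpha,Y_\alpha)$ form a Poisson process of reduced density $n=n_p\tilde\epsilon_1b^3/f_p$.

The well is radial, $\nabla U(\mathbf q)=\kappa(|\mathbf q|)\,\mathbf q$. We assume that $\nabla U$ is Lipschitz continuous and vanishes for $|\mathbf q|\ge1$, and that

$$
\max_\rho\,\rho\kappa(\rho)=\rho_*\kappa(\rho_*)=1,\qquad \kappa(\rho)\ge c_0(1-\rho)\quad(\rho<1), \tag{2}
$$

for some $0<\rho_*<1$ and $c_0>0$. An example is $U\propto-(1-\rho^2)^2$. A bounded region contains finitely many pins, for which (1) is a Volterra system with Lipschitz nonlinearity. Its solution is therefore unique.

The pinning length is $\ell=(2n)^{-1/2}$. We write $C$ for constants that depend only on $U$, and $\langle\cdot\rangle_z$ for the average along the line.

## III. Reference string and observables

Our reference system is the point-obstacle string of Friedel and of Foreman and Makin [11], with overdamped dynamics. Obstacles $(z_\alpha,X_\alpha)$, $X_\alpha>0$, form a planar Poisson process of density $2n$. The string starts from $u=0$ and obeys $\partial_tu=\partial_z^2u+F$ until it reaches an obstacle, where it is clamped. Thus

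$$
\partial_tu=\partial_z^2u+F-\sum_\alpha P_\alpha(t)\,\delta(z-z_\alpha),
$$

where the *load* $P_\alpha$ is the jump of $\partial_zu$ at a clamp. In the string $u^s$ of strength $s$, an obstacle is removed permanently when its load reaches $s$. We shall also consider strings whose obstacles are removed at prescribed times.

We observe the displacement $\langle x\rangle_z$ and the gyration radius $r_g=\langle|\mathbf r-\langle\mathbf r\rangle_z|^2\rangle_z^{1/2}$. Let $\mathcal U(\hat F,\hat L,\hat t)$ denote the displacement of the *unit string*, which has unit obstacle density and unit strength. Rescaling gives, in law,

$$
\langle u^s(t)\rangle_z=s^{1/2}\ell\;\mathcal U\big(s^{-3/2}F\ell,\ s^{1/2}L/\ell,\ st/\ell^2\big). \tag{3}
$$

We call solutions of the heat equation *caloric*, and use three standard facts about them.

**(M) Maximum principle.** Let $\partial_tw\le\partial_z^2w+\sum_\alpha A_\alpha(t)\delta(z-z_\alpha)$ with bounded $A_\alpha$. Let $w\le0$ initially and at the ends of the interval, if there are any. Suppose that, for some $\delta_0>0$, $A_\alpha\le0$ whenever $0<w(z_\alpha,t)<\delta_0$. Then $w\le0$. Indeed, $\int\max(w,0)^2dz$ cannot grow before $\max w$ reaches $\delta_0$.

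**(I) Interior estimate** [12]. Let $w$ be caloric for $|z-z_0|<D$, vanish at $t=0$, and satisfy $|w|\le B$. Then $|\partial_z^j\partial_t^kw|\le CBD^{-j-2k}$ for $|z-z_0|\le D/2$ and $j,k\le2$.

**(R) Point response.** A unit point force acting for a time $h$ displaces an infinite string by $\sqrt{h/\pi}$ at that point. With the ends fixed at distance $D\gg\sqrt h$, the displacement is at least $\sqrt h/2$.

The following lemma is Middleton's rule [2] for these strings.

**Lemma 1.** For any removal times, $\partial_tu\ge0$ and $u\le Ft$, and each load increases from zero until its obstacle is removed. Let $u,v$ be strings on the same obstacles with drives $F_u\le F_v$. Suppose that $u$ keeps each obstacle at least until its load reaches $s$, while $v$ loses it at the latest when its load reaches $s$. Then $u\le v$.

*Proof.* Between clamps $\partial_tu$ is caloric. Clamping imposes a zero boundary value on it, and removal adds a point mass $P_\alpha\ge0$. Hence $\partial_tu\ge0$, the loads increase, and $u\le Ft$.

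As long as every obstacle present for $v$ is present for $u$, a load of $v$ acts only where $v=X_\alpha\ge u$. Then (M) gives $u\le v$. When $u$ loses an obstacle that is still present for $v$, we have $u=v=X_\alpha$ there. So $v$ touches $u$ from above, its load is at least $s$, and it loses the obstacle too. ∎

## IV. Planar reduction and critical scaling

**Theorem 1.** Let $2\le\Lambda\le n^{-1/150}$, and suppose

$$
\ell\le L\le\Lambda\ell,\qquad 0<F\le\Lambda/\ell,\qquad t_{\max}=\Lambda\ell^2 .
$$

Put $\varepsilon=\Lambda^{-4}$ and $W=5\Lambda^3$. The pins and the planar obstacles can be coupled so that, with probability at least $1-C/\Lambda$,

$$
u^{1+\varepsilon}(z,t)\le x(z,t)\le u^{1-\varepsilon}(z,t)+W,\qquad |y(z,t)|\le W \tag{4}
$$

for all $z$ and all $t\le t_{\max}$.

The error $W$ is negligible on the scale $\ell$ of longitudinal displacements, because $\Lambda^{75}\le\sqrt2\,\ell$.

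For the proof we construct an auxiliary line that feels only selected pins. We show that it follows a planar string, and then that it never touches the pins it ignores. We may assume that $\Lambda$ is large, and all statements refer to $t\le t_{\max}$. Every inequality written with $\ll$ below follows from $\Lambda\gg1$ and $\ell\gg\Lambda^{65}$.

### A. The auxiliary line

Consider the pins in the box $1<X_\alpha\le2\Lambda^2\ell$, $|Y_\alpha|\le W$. The auxiliary line, also written $(x,y)$, obeys (1) with all pins initially switched off.

The *arrival time* $a_\alpha$ of a box pin is the first time at which $x(z_\alpha,t)=X_\alpha-1$. Its *offset* is

$$
\xi_\alpha=Y_\alpha-y(z_\alpha,a_\alpha),
$$

reduced modulo $2W$ to $[-W,W)$. For pins that are not reached, or lie outside the box, put $\xi_\alpha=Y_\alpha$. A box pin is *selected* if $|\xi_\alpha|<1$. A selected pin is switched on at $a_\alpha$. It is switched off at the first time $\tau_\alpha$ at which $x(z_\alpha,t)=X_\alpha+20$. All other pins stay off.

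Condition on the positions $(z_\alpha,X_\alpha)$ of the box pins, and reveal each $Y_\alpha$ at its arrival time. The next pin to be reached, and the value of $y$ there, depend only on what has already been revealed. Its offset is therefore uniform and independent of the past. Hence the triples $(z_\alpha,X_\alpha,\xi_\alpha)$ again form a Poisson process of density $n$.

We take as planar obstacles the points $(z_\alpha,X_\alpha)$ with $X_\alpha>0$ and $|\xi_\alpha|<1$. They form a Poisson process of density $2n$, as required.

### B. Typical samples

Put $D=\Lambda^{-12}\ell$ and $v_0=\Lambda^{-6}/\ell$. With probability at least $1-C/\Lambda$, the following four conditions hold.

1. *At most $4\Lambda^3$ pins are selected, and no pin has $|X_\alpha|\le1$, $|Y_\alpha|\le W$.* These two Poisson counts have means at most $2\Lambda^3$ and $10\Lambda^4/\ell$.

2. *Box pins are at least $D$ apart in $z$.* Their density along $z$ is at most $10\Lambda^5/\ell$. The expected number of closer pairs is at most $(10\Lambda^5/\ell)^2LD\le100/\Lambda$.

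3. *Every box pin has $\big||\xi_\alpha|-1\big|\ge\varepsilon$.* The expected number of exceptions is at most $4/\Lambda$.

4. *Every pin that is reached has $\partial_tx(z_\alpha,a_\alpha)\ge v_0$.* Inserting a pin does not affect the line before its arrival time. For fixed $z$, the levels first reached by $x(z,\cdot)$ at a speed below $v_0$ have total length at most $v_0t_{\max}$. By the Mecke formula [13], the expected number of exceptions is at most $2WnLv_0t_{\max}\le5/\Lambda$.

We assume these conditions from now on. The rest of the proof is deterministic.

### C. A planar string that follows the line

Let $u$ be the planar string on the selected pins, with obstacle $\alpha$ removed at time $\tau_\alpha$. Put $e=x-u$, and let $\mathbf q_\alpha=\mathbf r(z_\alpha,t)-\mathbf r_\alpha$. Let $g_\alpha=\kappa(|\mathbf q_\alpha|)q_{\alpha,x}$ while pin $\alpha$ is on, and $g_\alpha=0$ otherwise. Then

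$$
\partial_te=\partial_z^2e+\sum_\alpha(P_\alpha-g_\alpha)\,\delta(z-z_\alpha). \tag{5}
$$

A negative source in (5) requires $t<\tau_\alpha$ and $x(z_\alpha,t)>X_\alpha\ge u(z_\alpha,t)$. Thus (M) gives $e\ge0$.

Next we show by induction that $e\le20+k$ and $|y|\le k$ as long as at most $k$ selected pins have been reached.

- A load acts only when $u=X_\alpha$ and $x\le X_\alpha+20$ at $z_\alpha$, hence only when $e\le20$ there.
- At the arrival of the $j$th selected pin, $e\le19+j$. Since $u$ increases, $u(z_\alpha,t)\ge X_\alpha-20-j$ from then on. This pin pulls forward only when $x<X_\alpha$, hence only when $e<20+j$.
- At the same arrival $|y|\le j-1\le W-3$, so the reduction modulo $2W$ is immaterial and $|Y_\alpha|<j$. The pin pulls $y$ toward $Y_\alpha$.

By (M) the induction closes. Therefore

$$
0\le e\le W,\qquad |y|\le W-3,\qquad 0\le u\le\Lambda^2\ell. \tag{6}
$$

In particular, the line touches no pin outside the box.

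### D. The encounter with one pin

Fix a box pin that is reached, drop its index, and write $\sigma=z-z_\alpha$. No other box pin lies in $|\sigma|<D$. Let $\bar a\ge a$ be the time at which $u$ reaches $X_\alpha$ at $\sigma=0$. For $|\sigma|\le D/2$, (I) and (6) give

$$
|\partial_ze|,\,|\partial_zy|\le\gamma:=C\Lambda^{15}/\ell,\qquad |\partial_te|,\,|\partial_ty|\le C\Lambda^{27}/\ell^2\qquad(t\le a), \tag{7}
$$

$$
|\partial_t^2u|\le C\Lambda^{50}/\ell^3\qquad(t\le\bar a). \tag{8}
$$

We take $\gamma\ge W/D$. If the pin is not selected, (7) and (8) hold at all times.

Estimate (I) also bounds $\partial_tu$ at $\sigma=\pm D/2$. By the maximum principle,

$$
0\le\partial_tu\le V:=C\Lambda^{26}/\ell\qquad(|\sigma|\le D/2) \tag{9}
$$

until the obstacle is removed.

While $u$ is clamped, the increment $w=u(\cdot,t+h)-u(\cdot,t)$ vanishes at $\sigma=0$ and is at most $Vh$. It also satisfies $\partial_z^2w\ge-V$ for $\sigma\neq0$. Taylor's formula at $\sigma=\pm\sqrt h$ then yields

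$$
P(t+h)-P(t)\le3V\sqrt h\qquad(\sqrt h\le D/2). \tag{10}
$$

Finally, put $t_1=4W/v_0=20\Lambda^9\ell$. By condition 4 and (7), the speed of $u$ at $\sigma=0$ is at least $3v_0/4$ at time $a$. By (8) it changes during a time $t_1$ by at most $C\Lambda^{59}/\ell^2\ll v_0$, unless $u$ is clamped. Since $u\ge X_\alpha-1-W$ at time $a$, we conclude that

$$
\bar a\le a+t_1 . \tag{11}
$$

If the pin is not selected, the same bound shows that $u\ge X_\alpha+1$ at $\sigma=0$ from time $a+t_1$ on.

**Lemma 2.** An unselected pin is never touched.

*Proof.* Before time $a$ we have $q_x<-1$. During $[a,a+t_1]$, (7) shows that $y$ changes by at most $C\Lambda^{36}/\ell\ll\varepsilon$, so $|q_y|>1$ by condition 3. Afterwards $q_x\ge1$, because $x\ge u$. ∎

**Lemma 3.** At a selected pin the load $P$ stays below $1+\varepsilon$. If the pin is switched off, then $P(\tau)\ge1-\varepsilon$, and the pin is never touched again.

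*Proof.* We follow the encounter in five steps.

*Step 1: the line stays aimed at the well.* The functions $\pm(y-Y_\alpha)$ are bounded by $2W$, and the pin only pulls them toward zero. At time $a$ they are at most $1-\varepsilon+\gamma|\sigma|$. Compare them on $|\sigma|\le D/2$ with the caloric function

$$
1-\tfrac34\varepsilon+\frac{\gamma^2}{\varepsilon}\big[\sigma^2+2(t-a)\big].
$$

It dominates them at time $a$ and at $|\sigma|=D/2$. Since $\gamma^2t_1/\varepsilon\le C\Lambda^{43}/\ell\ll\varepsilon$, (M) gives

$$
|q_y|\le1-\varepsilon/2\qquad(a\le t\le a+2t_1). \tag{12}
$$

*Step 2: the line is captured.* For $a\le t<\tau$ define

$$
w(\sigma,t)=e(z,t)+u(z_\alpha,t)-X_\alpha .
$$

Then $w(0,t)=q_x$ and $w\le W$. By (5) and (9),

$$
\partial_tw\le\partial_z^2w+V+(P-g)\,\delta(\sigma).
$$

Put $\theta=c_0\varepsilon^2/100$ and $R=2W/\theta$, so that $R\ll D$ and $VR\ll\theta$. On $|\sigma|\le R$ use the barriers

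$$
B_p(\sigma)=p+\theta|\sigma|-\tfrac12V\sigma^2\ \ge\ p+\tfrac12\theta|\sigma|,\qquad p\ge0 .
$$

They exceed $w$ at $|\sigma|=R$. By (M), we obtain the following criterion:

$$
w\le B_p\ \text{ persists as long as }\ g\ge P+2\theta\ \text{ whenever $q_x$ is slightly above $p$.} \tag{13}
$$

At time $a$, (7) gives $w\le-1+\gamma|\sigma|\le B_0$, because $\gamma\ll\theta$. Let $t_2=\Lambda^{24}\ll t_1$, and consider $t\le\bar a+t_2$. By (10), $P\le C\Lambda^{38}/\ell\ll\theta$. If $\varepsilon/8<q_x<\varepsilon/4$, then (11) and (12) give $|\mathbf q|\le1-\varepsilon/4$. In that case (2) gives $g\ge c_0\varepsilon^2/32\ge P+2\theta$.

Hence $w\le B_{\varepsilon/8}$ up to time $\bar a+t_2$, and in particular $\tau>\bar a+t_2$. Also $q_x\ge0$ for all $t\ge\bar a$, since $x\ge u$. Throughout $[\bar a,\bar a+t_2]$ we therefore have $|\mathbf q|\le1-\varepsilon/4$ and

$$
\kappa(|\mathbf q|)\ge\kappa_0:=c_0\varepsilon/4 .
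$$

*Step 3: the line is centered and held.* Suppose that the pin is on and $\kappa\ge\kappa_0$ during $[t-t_2,t]$. Let $h$ be the time elapsed since $t-t_2$. Compare $\pm(y-Y_\alpha)$ on $|\sigma|\le D/2$ with

$$
B=4W\operatorname{erf}\!\left(\frac{|\sigma|+2/\kappa_0}{2\sqrt h}\right).
$$

This function is caloric for $\sigma\ne0$, and exceeds $2W$ initially and at the ends. By concavity of the error function, its slope jump at $\sigma=0$ is at most $\kappa_0B(0,h)$. Thus (M) gives

$$
|q_y(t)|\le\frac{CW}{\kappa_0\sqrt{t_2}}\le C\Lambda^{-5}\ll\varepsilon. \tag{14}
$$

Choose $\eta_0=c\varepsilon$ with $c$ so small that $g\ge1-\varepsilon/2$ whenever $|q_x-\rho_*|\le\eta_0$ and $|q_y|\le\eta_0$. This is possible by (2) and the Lipschitz continuity of $\nabla U$.

Starting from time $\bar a+t_2$, consider the period during which $P\le1-\varepsilon$, $q_x<\rho_*+\eta_0$ and $|q_y|<\eta_0$. In this period $\kappa\ge\kappa_0$, so (14) keeps $|q_y|$ well below $\eta_0$. Moreover, (13) applies with $p=\rho_*$ and keeps $q_x\le\rho_*$. The period can therefore end only through the condition on the load. This proves $P(\tau)\ge1-\varepsilon$.

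*Step 4: the line is released.* Suppose that $P=1+\varepsilon/2$ at a time $t_0<\tau$. Since $|g|\le1$, the source in (5) is at least $\varepsilon/2$ from then until $\tau$. As $e\ge0$, (R) gives $q_x(t_0+h)\ge\varepsilon\sqrt h/4$. Hence $\tau-t_0\le(80/\varepsilon)^2$. By (10), the load grows during this time by at most $C\Lambda^{30}/\ell\ll\varepsilon$. So $P<1+\varepsilon$.

*Step 5: the line does not return.* The nonnegative increment $u(\cdot,\tau+h)-u(\cdot,\tau)$ solves the heat equation in $|\sigma|<D$ with a source of at least $P(\tau)\delta(\sigma)$. By (R) and monotonicity, $u>X_\alpha+1$ at $\sigma=0$ for all $h\ge9$. Thus $q_x>1$ at those times.

For $h\le9$, split $e$ in $|\sigma|<D$ into two parts. The first is the response to the point source with fixed ends. The maximum principle for its slope bounds that slope by $\frac12\sup|P-g|\le1+\varepsilon/2$. The second part is caloric and bounded by $W$, so its slope is at most $\gamma$ for $|\sigma|\le D/2$. Hence $e\ge20-2|\sigma|$ there at time $\tau$. Afterwards $e$ is caloric and nonnegative in this interval. Comparison with the free evolution of $20-2|\sigma|$ gives

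$$
q_x\ge e(z_\alpha,\tau+h)\ge20-4\sqrt{h/\pi}>1\qquad(h\le9).\qquad∎
$$

*Proof of Theorem 1.* By (6) and Lemmas 2 and 3, the auxiliary line never touches a pin that is switched off. It therefore solves (1), and by uniqueness it is the flux line. Lemmas 1 and 3 give $u^{1+\varepsilon}\le u\le u^{1-\varepsilon}$. Together with (6), this is (4). ∎

### E. Critical scaling

By (3), the two bounding strings are copies of the unit string whose parameters differ by relative amounts of order $\varepsilon$. Power laws of the unit string therefore pass to the flux line.

**Corollary 1.** Let $\delta\to0$, let $\hat F(\delta)$ be bounded, and put $\hat L=\delta^{-A}$, $\hat t=\delta^{-B}$ with $A,B>0$. Suppose that $\mathcal U=\delta^{\chi+o(1)}$ in probability. Suppose also that, for some $K>0$, this remains true under relative changes of $\hat F,\hat L,\hat t$ by at most $\delta^K$. Then there is $\omega>0$ such that the flux line with $F=\hat F/\ell$, $L=\hat L\ell$ and $t=\hat t\ell^2$ obeys

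$$
\langle x\rangle_z/\ell=\delta^{\chi+o(1)}
$$

in probability, in every joint limit $n,\delta\to0$ with $\delta\ge n^\omega$.

*Proof.* Take $\Lambda=n^{-1/150}$. For small enough $\omega$ we have $\hat F,\hat L,\hat t\le\Lambda$, $2\varepsilon\le\delta^K$ and $W/\ell\le\delta^{|\chi|+1}$. Now apply (3) and (4). ∎

Let $\hat F_c$ be the threshold of the unit string, let $f=\hat F/\hat F_c-1$, and write $z_{\rm d}$ for the dynamic exponent. Corollary 1 covers the three standard laws for large systems:

$$
\mathcal U\sim\hat t\,f^{\beta}\ \ (f>0),\qquad \mathcal U\sim|f|^{-\nu\zeta}\ \ (f<0),\qquad \mathcal U\sim\hat t^{\,\zeta/z_{\rm d}}\ \ (f=0).
$$

The first two refer to long times. The flux line obeys them with the same exponents, over a number of decades proportional to $\ln(1/n)$. In physical units, they are centered on the threshold

$$
F_c=\hat F_c\left(\frac{2n_pb\,f_p^3}{\tilde\epsilon_1}\right)^{1/2}. \tag{15}
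$$

The dependence on parameters in (15) is the direct-collision estimate of Refs. [7,8]. Here the coefficient is identified as a constant of the planar problem, independent of the shape of the well.

The gyration radius is not a monotone function of the configuration, so (4) does not control it directly. However, the two bounds nearly coincide for almost all drives.

**Corollary 2.** Fix $\ell\le L\le\Lambda^{1/4}\ell$ and $t\le\Lambda^{1/4}\ell^2$. For all $F\le\Lambda^{1/4}/\ell$ outside a set of measure at most $C/\Lambda$ in $\ln F$,

$$
\big\langle|\mathbf r(t)-u^1(t)\,\mathbf e_x|^2\big\rangle_z^{1/2}\le C\Lambda^{-1/2}\ell
$$

with probability at least $1-C/\Lambda$. The gyration radii of the line and the string differ by at most the same amount.

*Proof.* Let $M(F,s)=\mathbb E\langle u^s(t)\rangle_z\le\Lambda^{1/2}\ell$, and take $s=1\pm\varepsilon$. The string $u^s/s$ has strength $1$, drive $F/s$ and obstacle density $2ns$. On average, at most $C\Lambda^{3/4}$ obstacles are within its reach. Poisson processes of densities $2ns$ and $2n$ can thus be coupled to agree there, except with probability $C\varepsilon\Lambda^{3/4}$. Hence

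$$
|M(F,s)-M(F/s,1)|\le C\Lambda^{-11/4}\ell .
$$

By Lemma 1, $M(F,1)$ increases with $F$. Shifting the integration variable gives

$$
\int_0^{\Lambda^{1/4}/\ell}\Big[M\big(\tfrac{F}{1-\varepsilon},1\big)-M\big(\tfrac{F}{1+\varepsilon},1\big)\Big]\frac{dF}{F}\le C\varepsilon\Lambda^{1/2}\ell=C\Lambda^{-7/2}\ell .
$$

Outside a set of measure $C/\Lambda$ in $\ln F$, the gap $u^{1-\varepsilon}-u^{1+\varepsilon}$ therefore has mean at most $C\Lambda^{-5/2}\ell$. By Markov's inequality, its average along $z$ is at most $\Lambda^{-3/2}\ell$ with probability at least $1-C/\Lambda$. The gap never exceeds $\Lambda^{1/2}\ell$, so its root mean square is then at most $\Lambda^{-1/2}\ell$. Both $u^1$ and, up to $W$, the coordinate $x$ lie in this gap. ∎

| Source | $\beta$ | $\nu$ | $\zeta$ | $z_{\rm d}$ |
|---|---|---|---|---|
| Chaturvedi *et al.* [4], flux line | $0.33\pm0.03$ | $0.74\pm0.13$ | $0.65\pm0.24$ | $1.39\pm0.16$ |
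| Elías *et al.* [6], flux line | $0.24\pm0.01$ | $1.33\pm0.02$ | $1.25\pm0.01$ | $1.43\pm0.01$ |
| Ferrero *et al.* [5], planar string | $0.245\pm0.006$ | $1.333\pm0.007$ | $1.250\pm0.005$ | $1.433\pm0.007$ |

*Table I. Published simulation results for non-interacting lines. The flux line entries of Ref. [6] refer to the direction of the drive.*

Our results equate the flux line exponents with those of the unit string. They do not prove that the latter exist, nor do they compute them. With the usual universality among planar strings, they select the last row of Table I. The values of $\beta$, $\nu$ and $\zeta$ in the first row then cannot describe the dilute limit.

## V. Static pinning above the dynamic threshold

For a planar string, no-passing implies that a pinned configuration ahead of the string stops it. A moving flux line meets only the pins in a ribbon of width $2b$. A static configuration can instead use transverse excursions as large as its longitudinal ones. Pins at spacing $l$ are then available when $nl^3\sim1$, which suggests a holding force $1/l\sim n^{1/3}$. We now prove this.

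**Theorem 2.** Let $\Lambda=n^{-1/150}$, $\ell\le L\le\Lambda^{1/4}\ell$ and $m=\lceil\ln(1/n)\rceil$. Each of the following holds with probability tending to one as $n\to0$.

(a) For every $0\le F\le n^{1/3}/m$, the energy has a local minimum with $0<x\le mn^{-1/3}$ along the whole line.

(b) For every $F\ge m^2n^{1/3}$, there is no static solution of (1) with $|\mathbf r|\le n^{-2}$.

(c) For a given drive $\Lambda^{1/2}/\ell\le F\le\Lambda/\ell$, the initially straight line satisfies $\min_zx(z,t_{\max})\ge(1-o(1))Ft_{\max}$.

The spatial restriction in (b) is needed because an unbounded Poisson medium contains arbitrarily strong clusters.

*Proof of (a).* We choose one pin per box, in the spirit of Ref. [9]. Divide the ring into intervals of equal length $l$, between $m^{2/3}n^{-1/3}$ and twice that value. Over the middle third of each interval take the box $l/100\le X\le l/50$, $0\le Y\le l/100$. Its mean number of pins is at least $m^2/30000$, so with probability tending to one all boxes are occupied. Choose the pin of smallest $z$ in each.

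Minimize the energy

$$
\int\big(\tfrac12|\partial_z\mathbf r|^2-Fx\big)dz+\sum_jU(\mathbf q_j),
$$

including only the chosen pins, subject to $|\mathbf q_j|\le\rho_*$. The minimizer is parabolic between pins, whose spacings lie in $[2l/3,4l/3]$. Each slope jump therefore has magnitude at most

$$
\tfrac43Fl+2\,\frac{\sqrt2\,l/100+2}{2l/3}<1 .
$$

At $|\mathbf q_j|=\rho_*$ the pin pulls inward with unit force, so moving inward would lower the energy. Hence no constraint is active, and we have a local minimum. It satisfies $0<x\le l$.

For all the drives considered, these minimizers lie within unit distance of one ribbon of width at most $l$, determined by the chosen pins. Given those pins, the others form a Poisson process of density at most $n$. The expected number within distance $3$ of the ribbon is $O(nLl)\to0$. The minimizers are thus local minima of the full energy.

*Proof of (b).* Force balance requires at least $FL\ge m+2$ contacts with pins. Some $m+2$ consecutive contacts then span a length at most

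$$
(m+1)/F\le l_1:=(m+1)/(m^2n^{1/3}).
$$

The forces acting strictly between the first and last of them have total magnitude at most $2m+1$. So the line deviates from its chord by at most $ml_1$. The $m$ intermediate pins consequently lie within distance $ml_1+2$ of the segment joining the two end pins.

Such a tube contains on average at most $Cnm^2l_1^3\le C/m$ pins. The probability that it contains $m$ pins is at most $(C/m)^m$, which vanishes faster than any power of $n$. The expected number of pairs of end pins is bounded by a power of $1/n$. The Mecke formula completes the proof.

*Proof of (c).* By Theorem 1 it suffices to consider $u=u^{1+\varepsilon}$, whose loads are at most $2$. Put $H=\Lambda^{-1/4}\ell$. A strip of height $H$ contains at most one obstacle on average. With probability tending to one, no such strip within reach contains more than $C\ln\Lambda$ obstacles.

Suppose that $u\ge x_0$ at time $t_0$. Let $\psi_\alpha$ be the response of the ring to a point force $2$ applied at $z_\alpha$ from time $t_0$ on. For $t-t_0\le H/F$, (M) gives

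$$
u\ge x_0+F(t-t_0)-\sum_{x_0\le X_\alpha\le x_0+H}\psi_\alpha .
$$

Indeed, the loads inside the strip are compensated. Those above it act only where $u$ already exceeds the right-hand side.

Since $\sqrt{H/F}\le L$, we have $\psi_\alpha\le C\sqrt{H/F}$. Also $FH\ge\Lambda^{1/4}$. So $\min u$ advances by at least $H(1-C\Lambda^{-1/8}\ln\Lambda)$ in each time interval $H/F$. Iterating proves (c). ∎

The drives in (c) lie far below $n^{1/3}/m$. At these drives the same sample has a stable pinned configuration just ahead of the initial line. The line nevertheless overtakes it and travels at almost the free-flow velocity throughout the window.

## VI. Conclusions

We have reduced the depinning dynamics of a three-dimensional flux line among dilute point pins to that of a planar string, with power-law error bounds. In this limit the planar approximation, previously supported by heuristic arguments and simulations, is a theorem. The displacement and velocity laws, the threshold (15), and for almost all drives the gyration radius are those of a scalar model. Static pinning behaves differently and persists up to $n^{1/3+o(1)}$. The disappearance of the last metastable state, which defines the critical force of an interface, therefore does not locate the onset of flux line motion.

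These results concern non-interacting lines at zero temperature, wells of finite range, and straight initial conditions. They do not determine the thermal rounding or aging exponents of Ref. [4], or the exponents of repulsive vortices. The window diverges as $n\to0$, but its exponent $1/150$ is not optimized and gives no useful numerical bound at simulated densities. Taking infinite length and time at fixed $n$ would require control of the rare close pairs and grazing collisions excluded in Sec. IV B, and remains open.
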